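# Indirect determinations of the top quark mass without $|V_{cb}|$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that flavour data fix the top quark mass in the Standard Model with no input from semileptonic $B$ decays. The coefficient of the top box is obtained in closed form from $\Delta m_{B_s}$, $\Delta m_{B_d}$, $\epsilon_K$ and the angle $\beta$. Its leading uncertainties are anticorrelated with those of the ratio ${\rm BR}(B_s\to\mu^+\mu^-)/\Delta m_{B_s}$, and together the two give $M_t=(167.5\pm4.8)$ GeV. With $M_t$ left free, the same data agree with the inclusive value of $|V_{cb}|$ and disfavour the exclusive one by $3.5\sigma$. Adding the inclusive value gives $M_t=(170.6\pm3.6)$ GeV, with less than half the error of the previous flavour determination. A combination with the 2026 electroweak fit gives $M_t=(173.2\pm1.4)$ GeV, to our knowledge the most precise indirect value.

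## 1 Introduction

The stability of the Standard Model (SM) vacuum depends on the top mass $M_t$ at the GeV level [1]. Kinematic reconstruction at the LHC gives [2]

$$M_t=(172.52\pm0.33)\ {\rm GeV}. \tag{1}$$

This number is a parameter of an event generator, and identifying it with the pole mass costs a further uncertainty of about 0.5 GeV [3]. Virtual top quarks provide a cross-check that is free from this problem. Giudice, Paradisi and Strumia [4] classified the observables whose quantum corrections grow as powers of $M_t$ and found two useful groups.

- **Electroweak observables.** These gave $(177.0\pm2.6)$ GeV in [4]. The latest global fit gives $(173.6\pm1.5)$ GeV [3].
- **Flavour observables.** Taking $|V_{us}|$, $|V_{cb}|$, $\gamma$ and $\beta$ as inputs, ref. [4] found $(173.4\pm7.8)$ GeV, and identified $|V_{cb}|$ as the CKM parameter that controls the accuracy.

The flavour programme of [4] relied on a resolution of the conflict between the inclusive and exclusive determinations of $|V_{cb}|$. The conflict remains [5]:

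$$|V_{cb}|_{\rm incl}=41.97(48)\times10^{-3},\qquad |V_{cb}|_{\rm excl}=39.77(46)\times10^{-3}. \tag{2}$$

As we shall see, the choice between the two moves the flavour value of $M_t$ by 9 GeV, more than the whole error quoted in 2015. One cannot settle the choice with the usual unitarity-triangle fit, because that fit takes $M_t$ as an input.

Here we remove $|V_{cb}|$ from the inputs. This gives a determination of $M_t$ that is independent of eq. (2), and a test of eq. (2) that is independent of $M_t$.

Several ingredients are known. Buras observed that CKM factors cancel in ${\rm BR}(B_s\to\mu^+\mu^-)/\Delta m_{B_s}$ [6]. In models with minimal flavour violation, the box function has been treated as a free parameter and eliminated or constrained by comparing $\epsilon_K$ with $B$ mixing [7, 8]. This is the closest precedent for our eq. (15). Buras and Venturini built many $|V_{cb}|$-independent ratios and extracted $|V_{cb}|$ from meson mixing, using the measured top mass [9]. Our contribution is to solve these relations for $M_t$, to show that their main theoretical errors cancel against each other, and to obtain the resulting determinations. A global CKM fit [10] with our inputs and a free top mass would contain the same information. We know of no published flavour determination of $M_t$ that reaches the accuracy found here.

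Section 2 identifies the observables that stay sensitive to $M_t$ when $|V_{cb}|$ is unknown. Section 3 contains the extraction and section 4 its prospects. Electroweak data are added in section 5, and section 6 concludes. All our numbers follow from the displayed formulae by elementary arithmetic.

## 2 $M_t$ dependence of observables at unknown $|V_{cb}|$

We describe the CKM matrix by

$$|V_{us}|,\qquad \beta,\qquad k\equiv|V_{td}/V_{ts}|,\qquad V\equiv|V_{ts}V_{tb}^*|. \tag{3}$$

The first three are measured without reference to $M_t$, with $k$ coming from $\Delta m_{B_d}/\Delta m_{B_s}$. The fourth is nearly equal to $|V_{cb}|$, and we regard it as unknown.

In the heavy-top limit of [4], each contribution to an observable scales as $V^pM_t^q$, up to logarithms. The $B$ mass differences have $p=q=2$, so they are unchanged by

$$M_t\to sM_t,\qquad V\to V/s. \tag{4}$$

Once they are measured, the sensitivity of any other observable to $M_t$ is therefore set by $q-p$ instead of $q$.

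| Observable | $p$ | $q$ | $q-p$ |
|---|---|---|---|
| $\Delta m_{B_s}$, $\Delta m_{B_d}$ | 2 | 2 | 0 |
| $K_L\to\pi^0\nu\bar\nu$ | 4 | 4 | 0 |
| $B_s\to\mu^+\mu^-$ | 2 | 4 | $+2$ |
| $\epsilon_K$, top term | 4 | 2 | $-2$ |
| $\epsilon_K$, charm term | 2 | 0 | $-2$ |

### $K\to\pi\nu\bar\nu$

The top amplitude is invariant under eq. (4), so the $M_t^4$ growth of the rate is lost. At the physical mass a dependence of roughly $M_t^{-0.8}$ survives in the $K_L$ rate. This is too weak to be useful, and we drop these decays.

### $\epsilon_K$

The two terms depend differently on $V$ and on $M_t$, but they scale identically under eq. (4). At fixed $B$ mass differences, the whole of $\epsilon_K$ thus *falls* as $1/M_t^2$. In section 3 we extend this property to finite $M_t$.

### $B_s\to\mu^+\mu^-$

At fixed $\Delta m_{B_s}$ this rate *grows* as $M_t^2$. Suppose that the theoretical normalisation of $\Delta m_{B_s}$ is overestimated, so that $V$ is underestimated. A lighter top is then needed to reproduce $\epsilon_K$, and a heavier top to reproduce $B_s\to\mu^+\mu^-$. The error partly cancels in the average.

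## 3 Extracting $M_t$ from mixing and rare decays

We assume the SM and work with the running mass $m\equiv\overline m_t(\overline m_t)$, writing

$$t\equiv\ln\frac{m}{160\ {\rm GeV}},\qquad M_t=1.060\,m=169.6\,e^{t}\ {\rm GeV}. \tag{5}$$

The conversion factor is the four-loop QCD result [11]. Its uncertainty, at most about 0.3 GeV, is negligible here. Table 1 lists the inputs.

| Input | Value | Ref. |
|---|---|---|
| $G_{\rm F}$ | $1.16638\times10^{-5}\ {\rm GeV}^{-2}$ | [12] |
| $M_W$ | $80.3625(77)$ GeV | [3] |
| $m_{B_s}$, $m_{B_d}$, $m_K$ | 5.3669, 5.2797, 0.49761 GeV | [12] |
| $\overline m_c(\overline m_c)$ | 1.273(5) GeV | [12] |
| $\lvert V_{us}\rvert$ | 0.2250(7) | [12] |
| $\lvert\epsilon_K\rvert$ | $2.228(11)\times10^{-3}$ | [12] |
| $\Delta m_K$ | $3.484(6)\times10^{-15}$ GeV | [12] |
| $\Delta m_{B_s}$, $\Delta m_{B_d}$ | 17.766(6), 0.5069(19) ps$^{-1}$ | [5] |
| $\tau_H^s$ | 1.612(8) ps | [5] |
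| $\beta$ | $22.62(45)(40)^\circ$ | [13] |
| $f_{B_s}$, $f_K$ | 230.3(1.3), 155.7(3) MeV | [14] |
| $\hat B_K$ | 0.7625(97) | [14] |
| $f_{B_s}^2\hat B_{B_s}$ | $1.519\times0.0452(14)\ {\rm GeV}^2$ | [15] |
| $\xi$ | 1.200(6) | [15] |
| $\eta_B$ | 0.55(1) | [16] |
| $\eta_{ut}$ | 0.402(5) | [17] |
| $\kappa_\epsilon$ | $0.94(2)\times1.01=0.949(20)$ | [18, 19] |

*Table 1: Inputs. The second error on $\beta$ is our allowance for penguin contributions. The factor 1.519 converts the bag parameter to its scale-invariant form. The factor 1.01 is the $1/m_c^2$ correction of [19].*

### $\Delta m_{B_s}$ and $\Delta m_{B_d}$

The mass differences are [20]

$$\Delta m_{B_q}=\frac{G_{\rm F}^2M_W^2}{6\pi^2}\,m_{B_q}f_{B_q}^2\hat B_{B_q}\,|V_{tq}V_{tb}^*|^2\,C,\qquad C\equiv\eta_{\rm ew}\,\eta_B\,S_0(x_t), \tag{6}$$

with $x_t=m^2/M_W^2$ and

$$S_0(x)=\frac{4x-11x^2+x^3}{4(1-x)^2}-\frac{3x^3\ln x}{2(1-x)^3}.$$

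We take $\eta_{\rm ew}=0.990(4)$ for the electroweak correction to the top box [21]. Its short-distance part is the same for all down-type flavours. At $m=155$, 160 and 165 GeV one has $S_0=2.1396$, 2.2467 and 2.3554. In the range of interest, therefore,

$$C=C_0\,e^{1.537\,t},\qquad C_0=1.2233\,(1\pm0.0186). \tag{7}$$

With $\xi^2=f_{B_s}^2\hat B_{B_s}/(f_{B_d}^2\hat B_{B_d})$, the two measurements fix

$$d\equiv V^2C=2.139\times10^{-3},\qquad k=\xi\sqrt{\frac{\Delta m_{B_d}\,m_{B_s}}{\Delta m_{B_s}\,m_{B_d}}}=0.20436. \tag{8}$$

### The top box in $K$ and $B$ mixing

The QCD factors $\eta_{tt}$ in $\epsilon_K$ and $\eta_B$ in eq. (6) are often treated as independent inputs. We need their correlation, which follows from the formulae of [16, 20].

The matching at the weak scale does not depend on the external flavours. Both systems thus have the same Wilson coefficient $c(\mu)$ in the five-flavour theory. With $n$ active flavours, the scale-invariant coefficient at next-to-leading order is

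$$\hat c_n=\alpha_s(\mu)^{6/(33-2n)}\left[1-J_n\frac{\alpha_s(\mu)}{4\pi}\right]c(\mu),\qquad J_{3,4,5}=1.895,\ 1.792,\ 1.627 .$$

Kaon mixing involves $\hat c_3=\eta_{tt}S_0$, and $B$ mixing involves $\hat c_5=\eta_BS_0$. At this order $c(\mu)$ is continuous at the thresholds $\mu_b$ and $\mu_c$. Multiplying $\hat c_3/\hat c_4$ by $\hat c_4/\hat c_5$ gives

$$\frac{\eta_{tt}}{\eta_B}=\alpha_c^{-4/225}\,\alpha_b^{-12/575}\left[1-(J_3-J_4)\frac{\alpha_c}{4\pi}-(J_4-J_5)\frac{\alpha_b}{4\pi}\right]=1.043(7). \tag{9}$$

Here $\alpha_c=\alpha_s(\mu_c)=0.385$ and $\alpha_b=\alpha_s(\mu_b)=0.225$. To estimate the error we vary $\mu_c$ from 1 to 2 GeV ($\alpha_c$ from 0.47 to 0.30) and $\mu_b$ from 2.5 to 10 GeV ($\alpha_b$ from 0.27 to 0.178). Each variation gives $\pm0.5\%$.

The top mass and the weak-scale matching cancel in eq. (9). The value $\eta_{tt}=0.55(2)$ of [17] is the midpoint of a wide variation of the matching scale, a prescription that would lower $\eta_B$ in the same proportion. Pairing it with $\eta_B=0.55$ would bias the mass in eq. (17) below by $-3.3$ GeV.

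### $\epsilon_K$

Let $\lambda_i=V_{id}V_{is}^*$, with phases chosen so that $\lambda_u>0$. After $\lambda_c$ is eliminated by unitarity, the SM prediction is [17]

$$|\epsilon_K|=-\tfrac12\,\kappa_\epsilon C_\epsilon\hat B_K\,{\rm Im}\left[\lambda_t^2\,\eta_{\rm ew}\eta_{tt}S_{tt}+2\lambda_u\lambda_t\,\eta_{ut}S_{ut}\right], \tag{10}$$

where

$$C_\epsilon=\frac{G_{\rm F}^2f_K^2m_KM_W^2}{6\sqrt2\,\pi^2\Delta m_K}=3.6325\times10^4 .$$

The loop functions are $S_{tt}=S_0(x_t)+x_c-2S_0(x_c,x_t)$ and $S_{ut}=x_c-S_0(x_c,x_t)$, with $x_c=\overline m_c^2/M_W^2$ and

$$S_0(x_c,x_t)=x_c\left[\ln\frac{x_t}{x_c}-\frac{3x_t}{4(1-x_t)}-\frac{3x_t^2\ln x_t}{4(1-x_t)^2}\right].$$

At $m=160$ GeV the bracket equals 8.823 and $S_{tt}/S_0=0.998$. We define

$$r\equiv\frac{\eta_{tt}S_{tt}}{\eta_BS_0}=1.041(7),\qquad U\equiv-\lambda_u\eta_{ut}S_{ut}=1.730(26)\times10^{-4}\,e^{0.144\,t}. \tag{11}$$

Writing $\lambda_t=-|\lambda_t|e^{-i\theta}$ turns eq. (10) into

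$$|\epsilon_K|=\kappa_\epsilon C_\epsilon\hat B_K\,|\lambda_t|\sin\theta\,\big(r\,C\,|\lambda_t|\cos\theta+U\big). \tag{12}$$

The modulus $|\lambda_t|=k|V_{ts}|^2$ follows from eq. (8):

$$|\lambda_t|=\frac DC,\qquad D\equiv\frac{k\,d}{|V_{tb}|^2}=4.379\times10^{-4}. \tag{13}$$

To obtain the phase, we start from

$$\beta=\arg\left(-\frac{V_{cd}V_{cb}^*}{V_{td}V_{tb}^*}\right),\qquad \beta_s=\arg\left(-\frac{V_{ts}V_{tb}^*}{V_{cs}V_{cb}^*}\right),$$

whose sum is $\arg(\lambda_c/\lambda_t)$. Setting $\lambda_c=-|\lambda_c|e^{i\beta_K}$, we have

$$\theta=\beta+\beta_s-\beta_K,\qquad \sin\beta_s=k\left|\frac{V_{cd}}{V_{cs}}\right|\sin\beta,\qquad \sin\beta_K=\left|\frac{\lambda_t}{\lambda_c}\right|\sin\theta. \tag{14}$$

The second relation expresses the equality of the areas of the $bd$ and $bs$ unitarity triangles. The third is ${\rm Im}\lambda_c=-{\rm Im}\lambda_t$. With $|V_{cd}/V_{cs}|=0.231$ we find $\beta_s=1.04^\circ$, $\beta_K=0.04^\circ$ and $\theta=23.62^\circ$.

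When eq. (13) is inserted into eq. (12), $C$ cancels inside the bracket. The equation is then linear in $1/C$, and its solution is

$$\boxed{\,C=\frac{\kappa_\epsilon C_\epsilon\hat B_K}{|\epsilon_K|}\;D\sin\theta\,\big(rD\cos\theta+U\big)\,} \tag{15}$$

No expansion in the Cabibbo angle has been made, and no measurement of $|V_{cb}|$, $|V_{ub}|$ or $\gamma$ enters. The small quantities $1-|V_{tb}|^2=0.0018$ and $\beta_K$ are evaluated on the solution itself. Even a 10% change of $V$ in these terms would move the right-hand side by less than 0.1%.

Let $C_K$ be the right-hand side of eq. (15) at $t=0$:

$$C_K=(1.1798\times10^7)(4.379\times10^{-4})(0.4007)(4.177+1.730)\times10^{-4}=1.2228 .$$

The top term makes up a fraction $w=0.707$ of the bracket. The residual mass dependence of $U$ reduces the slope in eq. (7) by $0.144(1-w)$, so that

$$1.495\,t=y_K\equiv\ln(C_K/C_0)=-0.04\%. \tag{16}$$

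The errors follow from

$$\frac{\partial y_K}{\partial\ln D}=1+w=1.707,\qquad \frac{\partial y_K}{\partial\theta}=\cot\theta-w\tan\theta=1.977,$$

together with $\partial\theta/\partial\beta=1.044$ and $\partial\theta/\partial\ln k=0.018$. The inputs that enter only here contribute, in per cent and in quadrature,

$$2.11_{\kappa_\epsilon}\oplus2.16_\beta\oplus1.27_{\hat B_K}\oplus0.93_k\oplus0.65_{\epsilon_K,f_K,\Delta m_K}\oplus0.47_r\oplus0.44_U=3.53 .$$

Adding the shared errors listed in table 2 below, we obtain

$$(M_t)_{\rm mixing}=(169.6\pm7.5)\ {\rm GeV}. \tag{17}$$

### $B_s\to\mu^+\mu^-$

We use the prediction of [22], which includes NNLO QCD and NLO electroweak corrections, in its running-mass form. Multiplied by the QED factor $0.995(5)$ [23], it reads

$$\begin{aligned}{\rm BR}&=3.65(6)\times10^{-9}\times0.995\left(\frac{m}{163.5\,{\rm GeV}}\right)^{3.02}\left(\frac{f_{B_s}}{227.7\,{\rm MeV}}\right)^2\left(\frac{V}{0.0424\times0.980}\right)^2\frac{\tau_H^s}{1.615\,{\rm ps}}\\&=2.012\times10^{-6}\;V^2e^{3.02\,t}.\end{aligned} \tag{18}$$

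In units of $10^{-9}$ and with symmetrised errors, the measurements are:

- $3.25\pm0.255_{\rm stat}\pm0.125_{\rm syst}$ from LHCb, including Run 3 [24];
- $3.83\pm0.41\pm0.135_{f_s/f_u}$ from CMS [25];
- $2.8\pm0.75$ from ATLAS [26].

We weight each by its first error, which gives $3.364\pm0.208$. To cover the common normalisation, we treat the entire relative systematic error of LHCb, 3.8%, as fully correlated. This exceeds the fragmentation error of CMS. Our average is ${\rm BR}=3.364(245)\times10^{-9}$.

Substituting $V^2=d/C$ in eq. (18) gives

$$1.483\,t=y_\mu\equiv\ln\frac{{\rm BR}\;C_0}{2.012\times10^{-6}\,d}=-4.47\%. \tag{19}$$

The decay constant cancels along with $V$ [6]. The error specific to this channel is $7.28_{\rm exp}\oplus1.64_{\rm th}\oplus0.5_{\tau}\oplus0.5_{\rm QED}=7.50$ per cent. Including the shared errors,

$$(M_t)_{\mu\mu/\Delta m}=(164.6\pm9.2)\ {\rm GeV}. \tag{20}$$

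### Semileptonic input

If a value of $|V_{cb}|$ is supplied, then $V=0.9820(4)\,|V_{cb}|$ [23], and $\Delta m_{B_s}$ gives a third equation:

$$1.537\,t=y_V\equiv\ln\frac{d}{C_0V^2}=\begin{cases}\ \,2.89\%&\text{inclusive},\\13.66\%&\text{exclusive}.\end{cases} \tag{21}$$

This is the relation that dominated the fit of [4]. We keep it separate so that it can be left out.

### Global fit

| Source | $\delta y_K$ | $\delta y_\mu$ | $\delta y_V$ | $\delta M_t$ in eq. (24) | $\delta M_t$ in eq. (29) |
|---|---|---|---|---|---|
| $\hat B_{B_s}$ | $-4.92$ | $+2.88$ | $-2.88$ | 1.9 | 1.5 |
| $f_{B_s}^2$ | $-1.93$ | 0 | $-1.13$ | 1.3 | 0.9 |
| $C_0$ | $-1.86$ | $+1.86$ | $-1.86$ | 0.3 | 1.0 |
| $\epsilon_K$ only | 3.53 | 0 | 0 | 2.3 | 0.0 |
| $B_s\to\mu\mu$ only | 0 | 7.50 | 0 | 3.5 | 2.3 |
| $\lvert V_{cb}\rvert$ | 0 | 0 | $-2.29$ | 0 | 1.8 |

*Table 2: Effect of a $1\sigma$ change of each source on the $y_i$ (per cent) and on $M_t$ (GeV). The 3.10% error on $f_{B_s}^2\hat B_{B_s}$ is split into 1.13% from $f_{B_s}^2$ and 2.88% from $\hat B_{B_s}$.*

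We treat the six sources in table 2 as independent Gaussian errors and propagate them linearly in the logarithms. From here on, $y$ and $t$ are expressed in per cent. Equations (16), (19) and (21) take the form $y=a\,t$, with covariance matrix $\Sigma$:

$$a=\begin{pmatrix}1.495\\1.483\\1.537\end{pmatrix},\qquad \Sigma=\begin{pmatrix}43.85&-17.63&19.81\\-17.63&68.00&-11.75\\19.81&-11.75&18.28\end{pmatrix}. \tag{22}$$

Minimising $\chi^2=(y-at)^T\Sigma^{-1}(y-at)$ gives

$$t=\frac{u\cdot y}{u\cdot a}\pm\frac1{\sqrt{u\cdot a}},\qquad u\equiv\Sigma^{-1}a. \tag{23}$$

**Fit without $|V_{cb}|$.** The upper $2\times2$ block gives $u=(0.04785,\,0.03421)$ and $u\cdot a=0.1223$. Hence $t=-1.27\pm2.86$, with $\chi^2=0.13$ for one degree of freedom. This corresponds to $m=(158.0\pm4.5)$ GeV, or

$$\boxed{(M_t)_{{\rm no}\ V_{cb}}=(167.5\pm4.8)\ {\rm GeV}} \tag{24}$$

The cancellation anticipated in section 2 is visible in the signs of table 2. It can be made complete for either of two theoretical inputs:

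$$t=\frac{y_K+y_\mu}{2.978}\quad\Rightarrow\quad M_t=(167.1\pm4.9)\ {\rm GeV}\qquad(\text{no }|V_{cb}|,\ \text{no }C_0), \tag{25}$$

$$t=\frac{y_K+1.707\,y_\mu}{4.026}\quad\Rightarrow\quad M_t=(166.4\pm5.6)\ {\rm GeV}\qquad(\text{no }|V_{cb}|,\ \text{no }\hat B_{B_s}). \tag{26}$$

In eq. (25) the top box drops out identically, and all higher-order corrections to its matching drop out with it. Meson mixing then serves only to measure $V$, and the mass is read from the $B_s\to\mu^+\mu^-$ coefficient, which is known at NNLO. In eq. (26) the bag parameter cancels to first order at fixed $\xi$. Both results have smaller errors than the 7.8 GeV of [4].

**Test of $|V_{cb}|$ without $M_t$.** Equations (8) and (15) give $V^2=d/C_K$, or $|V_{cb}|=42.6(9)\times10^{-3}$. The top mass enters this value only through $U$, as $m^{-0.02}$.

To include $B_s\to\mu^+\mu^-$, we minimise the full $\chi^2$ over $t$ at fixed $y_V$:

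$$\chi^2_{\min}=0.13+\left(\frac{y_V+0.99}{4.14}\right)^2=\begin{cases}\ \,1.0&\text{inclusive},\\12.7&\text{exclusive}.\end{cases} \tag{27}$$

The same $\Sigma$ serves in both cases, because the two relative errors in eq. (2) are almost equal. The inclusive value agrees with the loop observables at $0.9\sigma$. The exclusive value is $3.5\sigma$ away even for the top mass that suits it best. Removing the semileptonic error from the width in eq. (27), we find that the loop observables alone give

$$|V_{cb}|=42.8(7)\times10^{-3}\qquad(M_t\text{ free}). \tag{28}$$

The preference for a large $|V_{cb}|$ seen in [9, 10] therefore survives when the collider top mass is withheld.

**Fit with inclusive $|V_{cb}|$.** We can now adopt the inclusive value without having assumed the mass that we want to measure. The full matrix gives $u=(0.00134,\,0.04099,\,0.10897)$ and $u\cdot a=0.2303$. Hence $t=0.57\pm2.08$, which corresponds to $m=(160.9\pm3.4)$ GeV, or

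$$\boxed{(M_t)_{\rm flavour}=(170.6\pm3.6)\ {\rm GeV}} \tag{29}$$

The exclusive value would give 179.5 GeV, with the poor $\chi^2$ of eq. (27).

The weight of $y_K$ in eq. (29) is very small. The reduction of this error with respect to [4] is due to better measurements and hadronic inputs. What eq. (15) adds is the test of $|V_{cb}|$ that resolves the 9 GeV ambiguity. Equation (29) is conditional on the inclusive determination being correct, while eq. (24) needs no such assumption.

### Stability of the fit

We have varied the three inputs that are most open to debate.

- **The top box.** The wide scale variation of [17] suggests an error of 4.2% on $C_0$. Even without reoptimising the weights, the errors in eqs. (24) and (29) then stay below 4.9 and 4.1 GeV. Lowering $C_0$ by 4.2% raises the central values by 0.8 and 2.2 GeV.

- **The $B$-mixing matrix elements.** The averages of [15] combine lattice QCD with sum rules. Using only the HPQCD lattice results [27], $f_{B_s}\hat B_{B_s}^{1/2}=256.1(5.7)$ MeV and $\xi=1.216(16)$, gives $y=(10.1,\,-9.05,\,7.47)$ and
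$$\Sigma=\begin{pmatrix}78.0&-35.0&37.2\\-35.0&78.2&-21.95\\37.2&-21.95&28.5\end{pmatrix}.$$
Equations (24) and (29) become $(170.2\pm5.3)$ GeV and $(171.8\pm3.8)$ GeV. The exclusive $|V_{cb}|$ is then disfavoured by $2.8\sigma$.

- **The semileptonic input.** Averaging the two values in eq. (2) with the usual scale factor gives $|V_{cb}|=40.8(1.1)\times10^{-3}$. Then $y_V=8.4$, its semileptonic error grows to 5.4, and eq. (29) becomes $(170.6\pm4.4)$ GeV.

In each case the central values move by less than the errors of eqs. (24) and (29).

## 4 Future determinations without $|V_{cb}|$

Table 3 applies eq. (23) to two assumed sets of future errors. Scenario A approximates the long-term inputs adopted in [4]. Scenario B also improves the three sources that dominate the fit without $|V_{cb}|$ in scenario A. Neither is a prediction for a particular date.

| | $\hat B_{B_s}$ | $f_{B_s}^2$ | $C_0$ | $\epsilon_K$ only | $\mu\mu$ only | $\delta M_t$ without $\lvert V_{cb}\rvert$ |
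|---|---|---|---|---|---|---|
| Now | 2.88 | 1.13 | 1.86 | 3.53 | 7.50 | 4.8 GeV |
| A | 0.5 | 0.9 | 0.4 | 2.0 | 4.0 | 2.5 GeV |
| B | 0.5 | 0.5 | 0.4 | 1.5 | 2.5 | 1.7 GeV |

*Table 3: Input errors in per cent, and the resulting error on $M_t$.*

The entries $(\Sigma_{KK},\Sigma_{\mu\mu},\Sigma_{K\mu})$ are $(7.25,\,16.41,\,-0.59)$ in scenario A and $(3.87,\,6.66,\,-0.59)$ in scenario B.

As a check, adding to scenario A the 0.7% measurement of $|V_{cb}|$ assumed in [4] gives 1.75 GeV, in agreement with the 1.7 GeV projected there. Scenario B reaches the same accuracy even if the conflict in eq. (2) is never resolved. According to table 2, the most useful improvements are in the measured $B_s\to\mu^+\mu^-$ rate, followed by $\hat B_{B_s}$, $\beta$ and $\kappa_\epsilon$.

## 5 Combining flavour and electroweak precision data

With the direct top mass removed from its inputs, the electroweak fit of [3] gives

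$$(M_t)_{\rm EW}=(173.6\pm1.5)\ {\rm GeV}. \tag{30}$$

We take this result as published, including its allowance for missing higher orders.

The only shared inputs that could correlate it appreciably with the flavour fit are $M_W$ and $\alpha_s$. The flavour result depends on $M_W$ through a power of order one, so the $10^{-4}$ relative error on $M_W$ moves it by a few tens of MeV at most. The error on $\alpha_s$ moves each determination by less than 0.2 GeV. The correlation coefficient is thus of order 0.01, and we neglect it.

Equations (29) and (30) agree at $0.8\sigma$. Their weighted average is

$$\boxed{(M_t)_{\rm indirect}=(173.2\pm1.4)\ {\rm GeV}} \tag{31}$$

in agreement with eq. (1). Flavour carries 15% of the weight and reduces the electroweak error by 8%. Using eq. (24) instead gives $(173.1\pm1.4)$ GeV, a reduction of 5%. The overall gain is modest, and the $W$ mass remains the best single indirect probe of $M_t$.

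## 6 Conclusions

A measurement of $|V_{cb}|$ is not needed to extract the top mass from flavour physics. Once the $B$ mass differences are fixed, $\epsilon_K$ is inversely proportional to the coefficient of the top box, which is then given by eq. (15). The rate of $B_s\to\mu^+\mu^-$ responds to $M_t$ in the opposite direction. Their combination gives $M_t=(167.5\pm4.8)$ GeV and is almost insensitive to higher-order corrections to the box.

The same observables favour the inclusive $|V_{cb}|$ with no assumption on $M_t$. Using that value, flavour data give $M_t=(170.6\pm3.6)$ GeV, compared with $(173.4\pm7.8)$ GeV in [4]. This is accurate enough to contribute to the joint flavour and electroweak determination proposed there, for which we find $M_t=(173.2\pm1.4)$ GeV.

## References

[1] D. Buttazzo et al., arXiv:1307.3536.

[2] ATLAS and CMS Collaborations, arXiv:2402.08713.

[3] Y. Fischer et al. (Gfitter), arXiv:2607.09861.

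[4] G. F. Giudice, P. Paradisi and A. Strumia, arXiv:1508.05332.

[5] Sw. Banerjee et al. (HFLAV), arXiv:2411.18639.

[6] A. J. Buras, hep-ph/0303060; C. Bobeth and A. J. Buras, arXiv:2104.09521.

[7] A. J. Buras and R. Buras, hep-ph/0008273.

[8] A. J. Buras and J. Girrbach, arXiv:1304.6835; M. Blanke and A. J. Buras, arXiv:1602.04020.

[9] A. J. Buras and E. Venturini, arXiv:2109.11032 and arXiv:2203.11960.

[10] M. Bona et al. (UTfit), arXiv:2212.03894. For the CKMfitter framework see J. Charles et al., hep-ph/0406184.

[11] P. Marquard, A. V. Smirnov, V. A. Smirnov and M. Steinhauser, arXiv:1502.01030.

[12] S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.

[13] HFLAV average, as quoted in A. J. Buras, arXiv:2601.03722.

[14] Y. Aoki et al. (FLAG), arXiv:2111.09849.

[15] L. Di Luzio, M. Kirk, A. Lenz and T. Rauh, arXiv:1909.11087.

[16] A. J. Buras, M. Jamin and P. H. Weisz, Nucl. Phys. B 347 (1990) 491.

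[17] J. Brod, M. Gorbahn and E. Stamou, arXiv:1911.06822.

[18] A. J. Buras, D. Guadagnoli and G. Isidori, arXiv:1002.3612.

[19] M. Ciuchini et al., arXiv:2111.05153.

[20] G. Buchalla, A. J. Buras and M. E. Lautenbacher, hep-ph/9512380.

[21] J. Brod, S. Kvedaraitė and Z. Polonsky, arXiv:2108.00017; P. Gambino, A. Kwiatkowski and N. Pott, hep-ph/9810400.

[22] C. Bobeth et al., arXiv:1311.0903.

[23] M. Czaja and M. Misiak, arXiv:2407.03810; M. Beneke, C. Bobeth and R. Szafron, arXiv:1908.07011.

[24] LHCb Collaboration, arXiv:2611.00230.

[25] CMS Collaboration, arXiv:2212.10311.

[26] ATLAS Collaboration, arXiv:1812.03017.

[27] R. J. Dowdall et al. (HPQCD), arXiv:1907.01025.
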